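\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{defconst}[lemma]{Definition/Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\env}{^{\rm e}}
\newcommand{\coh}{^{\rm coh}}
\newcommand{\kos}{/\!\!/}
\newcommand{\Fg}{\textup{\textbf{Fg}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
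\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{Finite generation of cohomology for twisted tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 16E30, 16S80, 16W50}
\keywords{Twisted tensor products, cocycle twists, Hochschild cohomology, finite generation}

\begin{document}

\begin{abstract}
A twisted tensor product of finite dimensional algebras is known to inherit finitely generated cohomology from its factors when the twist has finite order and the factors are separable modulo their radicals. We give a necessary and sufficient condition, valid for all factors, all bicharacters and all fields. We then solve the same problem for arbitrary bicharacter twists of a graded algebra with finitely generated cohomology. As an application, the root of unity criterion for quantum complete intersections is extended to the twists of every split local algebra with finitely generated cohomology. For symmetric algebras this criterion fails.
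\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $\Lambda$ and $\Gamma$ be finite dimensional $k$-algebras, graded by abelian groups $A$ and $B$. A bicharacter $t\colon A\times B\to k^\times$ defines a new multiplication
\[ (\lambda\otimes\gamma)(\lambda'\otimes\gamma')=t(|\lambda'|,|\gamma|)\,\lambda\lambda'\otimes\gamma\gamma' \]
on $\Lambda\otimes\Gamma$, and the result is the twisted tensor product $\Lambda\otimes^t\Gamma$. We ask when this algebra satisfies \Fg, that is, when its even Hochschild cohomology ring is Noetherian and all $\Ext^*(M,N)$ are finitely generated over it. This is the hypothesis on which the theory of support varieties rests (see \cite{EHSST}).

Bergh and Oppermann gave two answers. By \cite[Corollary~4.8]{BO}, it is sufficient that both factors satisfy \Fg, that they are separable modulo their radicals, and that the two kernels of $t$ have finite index. By \cite[Theorem~5.5]{BO}, a quantum complete intersection satisfies \Fg{} exactly when its commutator parameters are roots of unity, and nothing is gained by allowing other rings of cohomology operators. Since then the Hochschild cohomology of $\Lambda\otimes^t\Gamma$ has been described completely by Briggs and Witherspoon \cite{BW} (see also \cite{GNW}, \cite{WW}), and a support theory for skew complete intersections at roots of unity has been developed in \cite{FMP}. For Koszul algebras and their higher analogues, \Fg{} can be read off from the Koszul dual (see \cite{ESo}, \cite{HS}). We know of no earlier necessary and sufficient condition for general factors.

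Such a condition is our first result (Theorem~\ref{thm.tensor}). Denote by $A\coh\le A$ and $B\coh\le B$ the subgroups generated by the internal degrees of the non-nilpotent homogeneous classes in $\HH^{>0}(\Lambda)$ and $\HH^{>0}(\Gamma)$. One may assume that $\Lambda$ and $\Gamma$ are indecomposable. Then, over any field, $\Lambda\otimes^t\Gamma$ satisfies \Fg{} if and only if both factors do and the automorphisms
\[ \gamma\mapsto t(a,|\gamma|)\gamma\quad(a\in A\coh),\qquad \lambda\mapsto t(|\lambda|,b)\lambda\quad(b\in B\coh) \]
have finite order modulo inner automorphisms. Thus the first hypothesis of Bergh and Oppermann is necessary, the second can be dropped, and the third is replaced by the exact condition. Roots of unity are not needed in general, even for symmetric algebras (Example~\ref{ex.surface}).

A twisted tensor product is a special case of the twist $\Delta^\sigma$ of a graded algebra $\Delta$ by a bicharacter $\sigma$. Our second result (Theorem~\ref{thm.twist}) decides which twists of an arbitrary algebra satisfying \Fg{} again satisfy \Fg. The answer is a root of unity condition on cycles of periodic graded modules. Equivalently, the $\Ext$-algebra of the simple $\Delta^\sigma$-modules must be finitely generated over its center. No Koszul hypothesis is needed, and the field is arbitrary.

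The last section concerns local algebras, where the criterion for quantum complete intersections survives unchanged (Theorem~\ref{thm.local}). If $\Delta/\Rad\Delta=k$ and $\Delta$ satisfies \Fg, then $\Delta^\sigma$ satisfies \Fg{} exactly when all its commutator parameters are roots of unity. Otherwise it has a non-projective module with bounded Betti numbers whose self-extensions eventually vanish, like the module found by Schulz \cite{Sc} over a quantum exterior algebra.

\section{Notation}

Algebras are nonzero and finite dimensional over a field $k$ with algebraic closure $\bar k$, and unadorned tensor products are over $k$. Modules are left modules, and finite dimensional except in Construction~\ref{const.split}. We write $S=\Delta/\Rad\Delta$ and $E(\Delta)=\Ext^*_\Delta(S,S)$. Grading groups are abelian and, without loss of generality, finitely generated.

Let $\Delta$ be graded by $G$. For a graded module $M$ put $M\ds{a}_c=M_{c-a}$, and let $\D(\Delta)$ be the bounded derived category of graded modules. The objects $X\ds{a}[n]$ are the \emph{shifts} of $X$. The ungraded cohomology $\Ext^*(X,Y)$ is the direct sum of the spaces
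\[ \Ext^{n,a}(X,Y)=\Hom_{\D(\Delta)}(X,Y\ds{a}[n]). \]
An element $f$ of such a space is \emph{homogeneous}, of cohomological degree $n$ and internal degree $|f|=a$. Products are compositions. Localization at a homogeneous prime means inverting the homogeneous elements outside it.

We first define the algebras to be studied.

\begin{defconst}
Let $\sigma\colon G\times G\to k^\times$ be a bicharacter. The \emph{twist} $\Delta^\sigma$ is the graded space $\Delta$ with product $x*y=\sigma(|x|,|y|)xy$. The \emph{commutator parameters} are the scalars
\[ \beta(a,b)=\sigma(a,b)\sigma(b,a)^{-1}. \]
For $a\in G$ we let $\varphi_a$ be the automorphism $x\mapsto\beta(a,|x|)x$ of $\Delta$.

Suppose that $\Lambda_1,\dots,\Lambda_n$ are graded by $A_1,\dots,A_n$, and that $t_{ij}\colon A_i\times A_j\to k^\times$ are bicharacters for $i<j$. The \emph{twisted tensor product} of the $\Lambda_i$ is the twist of $\Lambda_1\otimes\dots\otimes\Lambda_n$ by $\sigma(a,b)=\prod_{i<j}t_{ij}(b_i,a_j)$.
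\end{defconst}

Over $\bar k$ every $2$-cocycle on $G$ is cohomologous to a bicharacter, so this covers all cocycle twists. Next we recall the finiteness condition, following \cite{BO}.

\begin{definition}
A \emph{ring of cohomology operators} for $\Delta$ is a commutative graded algebra $H$ with graded algebra maps $H\to\Ext^*(M,M)$ for all modules $M$, such that the two actions on each $\Ext^*(M,N)$ agree. We say that $\Delta$ satisfies \Fg{} \emph{with respect to $H$} if $H$ is Noetherian and degreewise finite dimensional, and each $\Ext^*(M,N)$ is finitely generated over $H$. When no ring is named, $H=\HH^{2*}(\Delta)$ is meant.
\end{definition}

The following standard facts will be used freely.

\begin{remarks}\label{rem.standard}
(i) Given finitely many classes $\xi_i\in\HH^{2*}(\Delta)$ of positive degree, $\Ext^*(M,N)$ is finitely generated over the algebra they generate if and only if $\sum_i\xi_i\Ext^*(M,N)$ has finite codimension.

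(ii) If $G$ is torsion free, then the radical and the blocks of $\Delta$ are graded, and each simple module has a grading, unique up to shift (cf.\ \cite{GG}).

(iii) For $x\in\HH^{2m,c}(\Delta)$, let $X\kos x$ be the cone of $x\colon X\to X\ds{c}[2m]$. Iterating along a sequence $\mathbf x=x_1,\dots,x_r$ gives the \emph{Koszul object} $X\kos\mathbf x$ (see \cite{BIKO}). We make it an exact functor of $X$ by writing it as $(\Delta\kos\mathbf x)\otimes^{\mathbf L}_\Delta X$. Each $x_i$ acts nilpotently on $X\kos\mathbf x$. If each $x_i$ acts nilpotently on $X$, then $X$ lies in the thick subcategory generated by the shifts of $X\kos\mathbf x$.
\end{remarks}

\section{Twists of modules and bimodules}

In this section $\Delta$ is a $G$-graded algebra and $\sigma$ is a bicharacter on $G$. We express \Fg{} for $\Delta^\sigma$ in terms of $\Delta$, and reduce to algebraically closed fields and torsion free groups.

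Our first lemma makes separability hypotheses unnecessary. The split case is well known (see \cite{EHSST}), and inseparable extensions are handled with the Kodaira--Spencer class.

\begin{lemma}\label{lem.field}
The following are equivalent.
\begin{enumerate}
\item $E(\Delta)$ is a finitely generated module over a subalgebra $H\subseteq\HH^{2*}(\Delta)$ generated by finitely many classes of positive degree,
\item $\Delta$ satisfies \Fg,
\item the $\bar k$-algebra $\Delta\otimes\bar k$ satisfies \Fg.
\end{enumerate}
If $k=\bar k$ and $H$ is as in \textup{(1)}, then $\HH^*(\Delta,B)$ is finitely generated over $H$ for every bimodule $B$.
\end{lemma}

\begin{proof}
We have $\HH^*(\Delta,\Hom_k(M,N))=\Ext^*(M,N)$. If $k=\bar k$, every simple bimodule is a summand of $\Hom_k(S,S)$. Induction on length then gives the last assertion, and with it (1)$\Rightarrow$(2) over $\bar k$. In general (3)$\Rightarrow$(2) holds by faithful flatness, and (2)$\Rightarrow$(1) is clear.

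Since $\Delta$ has a finite splitting field, over which $E$ commutes with extension of scalars, it remains to show that (1) passes to the $L$-algebra $\Delta\otimes L$ for $L/k$ finite. Let $M,N$ be modules over $\Delta\otimes L$. The $H$-module $\Ext^*_{\Delta\otimes L}(L\otimes M,N)=\Ext^*_\Delta(M,N)$ is finitely generated. If $L/k$ is separable, then $M$ is a summand of $L\otimes M$, and we are done. Working up a tower, we may therefore assume that $L=k[y]/(y^p-\alpha)$, where $p=\operatorname{char}k$ and $\alpha\notin k^p$.

Now $L\env\cong L[z]/(z^p)$. Hence $\HH^2(L)$, formed over $k$, is spanned over $L$ by the class $\theta$ of an exact sequence $0\to L\to L\env\to L\env\to L\to0$. Tensoring this with $M$ over $L$ shows that the cone of $\theta$ on $M$ is built from two copies of $L\otimes M$. So the cokernel of $\theta$ on $\Ext^*_{\Delta\otimes L}(M,N)$ is finitely generated over $H$, and $\Ext^*_{\Delta\otimes L}(M,N)$ is finitely generated over $H[\theta]$. It now suffices to show that $\theta$ acts as an element of $\HH^2(\Delta)\otimes L$.

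Choose a derivation $\partial$ of $k$ with $\partial\alpha=1$, and let it act on vector spaces coefficientwise in chosen bases. For a $k$-algebra $R$, the map
\[ \kappa_R(x,x')=x\,\partial x'-\partial(xx')+(\partial x)x' \]
is a $k$-bilinear Hochschild cocycle. Its class acts as zero on every $R$-module, because its image is the coboundary of the $k$-bilinear map $(x,m)\mapsto x\,\partial m-\partial(xm)+(\partial x)m$. Since $\kappa_{\Delta\otimes L}=\kappa_\Delta\otimes1+1\otimes\kappa_L$, the class $\kappa_L$ acts on $M$ as $-\kappa_\Delta$. Finally, $\kappa_L$ is not a coboundary: otherwise $\partial$ would extend to a derivation of $L$, giving $1=\partial(y^p)=0$. Thus $\theta\in L\kappa_L$.
\end{proof}

A graded module $M$ becomes a graded $\Delta^\sigma$-module $M^\sigma$ through $x*m=\sigma(|x|,|m|)xm$. For a bimodule we also put $m*y=\sigma(|m|,|y|)my$. These are isomorphisms of categories (cf.\ \cite{Zh}), but the second does not commute with shifts. This leads to twisted coefficients, as in \cite{Be} and \cite{BW}.

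\begin{definition}
A \emph{$\sigma$-class} of degree $(n,a)$, with $n>0$ even, is an element $\xi$ of $\Ext^{n,a}_{\Delta\env}(\Delta,{}_{\varphi_a}\Delta)$. It acts on a graded module $M$ as $\xi\otimes_\Delta M\in\Ext^{n,a}(M,M)$, where ${}_{\varphi_a}M$ is identified with $M$ by $m\mapsto\beta(a,|m|)^{-1}m$.
\end{definition}

\begin{lemma}\label{lem.twist}
\textup{(i)} There are linear bijections $f\mapsto f^\sigma$ from $\Ext^{n,a}_\Delta(X,Y)$ to $\Ext^{n,a}_{\Delta^\sigma}(X^\sigma,Y^\sigma)$ such that $g^\sigma f^\sigma=\sigma(|f|,|g|)(gf)^\sigma$.

\textup{(ii)} For $n>0$ even, they identify the elements by which the $\sigma$-classes of degree $(n,a)$ act on $M$ with those by which $\HH^{n,a}(\Delta^\sigma)$ acts on $M^\sigma$.

\textup{(iii)} Suppose that the radicals of $\Delta$ and $\Delta^\sigma$ are graded. Then $\Delta^\sigma$ satisfies \Fg{} if and only if finitely many $\sigma$-classes generate an ideal of finite codimension in $E(\Delta)$.
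\end{lemma}

\begin{proof}
For (i), represent $f$ by a chain map between graded projective resolutions, and put $f^\sigma(m)=\sigma(|m|,|f|)^{-1}f(m)$. The formula follows since $f$ lowers degrees by $|f|$.

For (ii), use the isomorphisms
\begin{align*}
({}_{\varphi_a}\Delta\ds{a})^\sigma&\to\Delta^\sigma\ds{a},& x&\mapsto\sigma(a,|x|)^{-1}x,\\
B^\sigma\otimes_{\Delta^\sigma}M^\sigma&\to(B\otimes_\Delta M)^\sigma,& y\otimes m&\mapsto\sigma(|y|,|m|)\,y\otimes m,
\end{align*}
where $|x|$ is the degree in $\Delta$ and $B$ is any graded bimodule. The first identifies $\sigma$-classes with Hochschild classes of $\Delta^\sigma$. The second shows that their actions correspond up to a nonzero scalar.

In (iii) both radicals are the largest nilpotent graded ideal, so $S^\sigma=\Delta^\sigma/\Rad\Delta^\sigma$. The claim follows from (i), (ii), Remark~\ref{rem.standard}(i) and Lemma~\ref{lem.field}.
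\end{proof}

This already gives \cite[Corollary~4.8]{BO} without the separability assumption.

\begin{lemma}\label{lem.finite}
If all values of $\beta$ are roots of unity, then $\Delta$ satisfies \Fg{} if and only if $\Delta^\sigma$ does.
\end{lemma}

\begin{proof}
We may assume that $k=\bar k$. In characteristic $p$ the bicharacter $\sigma$ is trivial on the $p$-torsion of $G$, which we factor out. Now characters separate the elements of $G$, so the radicals, being stable under automorphisms, are graded. Suppose that $\beta^N=1$, and that homogeneous classes $\zeta_i$ of positive even degree generate an ideal of finite codimension in $E(\Delta)$. Then so do the $\zeta_i^N$, and these are $\sigma$-classes. For the converse, twist by $\sigma^{-1}$.
\end{proof}

\begin{remark}\label{rem.torsion}
Split off the torsion subgroup of $G$. Then $\sigma=\sigma_0\sigma_1$, where $\sigma_0$ factors through the torsion free quotient and $\sigma_1$ has finite order. By Lemma~\ref{lem.finite}, $\Delta^\sigma$ satisfies \Fg{} if and only if $\Delta^{\sigma_0}$ does. Moreover $\Delta^\sigma=(\Delta^{\sigma_1})^{\sigma_0}$. So every twist of an algebra satisfying \Fg{} is also a twist, over a torsion free group, of an algebra satisfying \Fg.
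\end{remark}

\section{Twisted tensor products}

In this section $\Delta=\Lambda_1\otimes\dots\otimes\Lambda_n$, where $\Lambda_i$ is graded by $A_i$, and $\Delta^\sigma$ is a twisted tensor product. After applying Remark~\ref{rem.torsion}, the blocks of the $\Lambda_i$ are graded, and $\Delta^\sigma$ is the product of the twisted tensor products of blocks. It is therefore enough to treat indecomposable factors.

\begin{definition}
Let $A_i\coh\le A_i$ be the subgroup generated by the internal degrees of the homogeneous non-nilpotent elements of $\HH^{>0}(\Lambda_i)$.
\end{definition}

We need one observation on twisted classes of cohomological degree zero.

\begin{lemma}\label{lem.normal}
Let $\Gamma$ be an indecomposable algebra graded by a torsion free group, and let $\psi$ be a graded automorphism.
\begin{enumerate}
\item If a map $\Gamma\to{}_\psi\Gamma\ds{b}$ of graded bimodules has image not contained in the radical, then $b=0$ and $\psi$ is inner.
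\item If $\psi$ is inner, then $\Gamma\cong{}_\psi\Gamma$ as graded bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
Bimodule maps $\Gamma\to{}_\psi\Gamma$ correspond to elements $u$ with $\psi(x)u=ux$ for all $x$. For large $N$, Fitting's lemma gives $\Gamma=\Gamma u^N\oplus\{x\mid xu^N=0\}$, and both summands are ideals. So $u$ is either invertible, or nilpotent and hence in the radical. Homogeneous elements of nonzero degree are nilpotent, and (1) follows. For (2), take $u$ invertible. Its homogeneous components satisfy the same equation, and one of them lies outside the radical.
\end{proof}

We can now decide when a twisted tensor product satisfies \Fg. The K\"unneth decomposition in the proof is that of Briggs and Witherspoon \cite{BW}.

\begin{theorem}\label{thm.tensor}
Let $\Lambda_1,\dots,\Lambda_n$ be indecomposable graded algebras over any field. A twisted tensor product of them satisfies \Fg{} if and only if
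\begin{enumerate}
\item every $\Lambda_i$ satisfies \Fg, and
\item for all $i\ne j$ and $a\in A_i\coh$, some positive power of the automorphism $y\mapsto\beta(a,|y|)y$ of $\Lambda_j$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing from $\sigma$ to $\sigma_0$ replaces $A_i\coh$ by its image modulo torsion, since $\HH^*(\Lambda_i)$ is graded commutative. It changes the automorphisms in (2) by commuting automorphisms of finite order. So we may assume that the $A_i$ are torsion free.

The blocks of $\Lambda_i\otimes\bar k$ are graded and conjugate under $\operatorname{Aut}(\bar k/k)$, so they all yield the same group $A_i\coh$ as $\Lambda_i$. An automorphism $\psi$ of $\Lambda_j$ is inner if and only if ${}_\psi\Lambda_j\cong\Lambda_j$ as bimodules. By the Noether--Deuring theorem this can be tested over $\bar k$, block by block. In view of Lemma~\ref{lem.field} we may thus assume that $k=\bar k$.

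Suppose that (1) and (2) hold. For each $i$, choose finitely many homogeneous non-nilpotent classes $\zeta\in\HH^{2*}(\Lambda_i)$ of positive degree which generate an ideal of finite codimension in $E(\Lambda_i)$. The automorphism $\varphi_{|\zeta|}$ is the identity on $\Lambda_i$. After replacing $\zeta$ by a power, it is inner on the other factors. Then $\Delta\cong{}_{\varphi_{|\zeta|}}\Delta$ as graded bimodules, by Lemma~\ref{lem.normal}. Composing $\zeta\otimes1$ with this isomorphism gives a $\sigma$-class, which acts on $S$ as $\zeta$ times a unit. Together these classes generate an ideal of finite codimension in $E(\Delta)=\bigotimes_iE(\Lambda_i)$, and Lemma~\ref{lem.twist} applies.

Conversely, suppose that $\Delta^\sigma$ satisfies \Fg. Fix $i$, and write $\Delta=\Lambda\otimes\Gamma$ and $G=A\oplus B$, with $\Lambda=\Lambda_i$ and $A=A_i$. The algebra $\Gamma$ is indecomposable, as its center is local. Put $S'=\Lambda/\Rad\Lambda$ and $T=\Gamma/\Rad\Gamma$. By Lemma~\ref{lem.twist}, there are finitely many $\sigma$-classes whose images, as operators on
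\[ \Ext^*_\Delta(S'\otimes\Gamma,\,S'\otimes T)=E(\Lambda)\otimes\Hom_\Gamma(\Gamma,T), \]
span a subspace of finite codimension. A $\sigma$-class of internal degree $a+b$, with $a\in A$ and $b\in B$, is a finite sum of terms $\xi\otimes\eta$, where
\[ \xi\in\Ext^{*,a}_{\Lambda\env}(\Lambda,{}_{\varphi_b}\Lambda),\qquad \eta\in\Ext^{m,b}_{\Gamma\env}(\Gamma,{}_{\varphi_{a+b}}\Gamma). \]
Such a term acts as zero unless $m=0$ and the image of $\eta$ is not contained in the radical. In that case Lemma~\ref{lem.normal} gives $b=0$, so $\xi$ is an ordinary Hochschild class of positive even degree. It also shows that $a$ lies in the subgroup $A'=\{a\in A\mid\varphi_a\text{ is inner on }\Gamma\}$.

Hence finitely many classes $\xi$ with internal degrees in $A'$ generate an ideal of finite codimension in $E(\Lambda)$. By Lemma~\ref{lem.field}, $\Lambda$ satisfies \Fg, and $\HH^*(\Lambda)$ is a finitely generated module over the algebra they generate. The internal degrees of $\HH^*(\Lambda)$ thus lie in finitely many cosets of $A'$. Considering the powers of a non-nilpotent class, we see that every element of $A\coh$ has a positive multiple in $A'$. Finally, let $a\in A'$. Restrict an isomorphism ${}_{\varphi_a}\Gamma\cong\Gamma$ to $\Lambda_j\env$ and apply the Krull--Schmidt theorem. This shows that $\varphi_a$ is inner on $\Lambda_j$.
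\end{proof}

We close the section by showing that $A_i\coh$ cannot be replaced by $A_i$, even for symmetric algebras, and that bicharacters cannot be replaced by arbitrary twisting maps.

\begin{example}\label{ex.surface}
Let $k=\bar k$. Let $\Lambda$ be given by the quiver with vertices $i\in\Z/3$ and arrows $x_i,y_i\colon i\to i+1$, subject at every vertex to the relations
\[ x^2=yxyxy,\qquad y^2=xyxyx,\qquad x^2y=y^2x=0. \]
This is a weighted surface algebra of the torus. By \cite[Theorems~1.1 and~1.2]{ESk}, weighted surface algebras are symmetric. Apart from the singular tetrahedral algebras, which have six vertices, they and their simple modules are periodic of period $4$. In particular $\Lambda$ satisfies \Fg.

Grade $\Lambda$ by $\Z$, with $|x_0|=1$, $|x_1|=-1$ and the other arrows in degree zero. For a graded simple module $T$ we have $\Omega^4T\cong T\ds{d}$ for some $d$. The $\Z/N$-graded $\Lambda$-modules are the modules over the weighted surface algebra of an $N$-fold cover of the torus, which has $3N$ vertices. So $d$ is divisible by every $N\ge3$, and $d=0$. Consequently the minimal bimodule resolution of $\Lambda$ lives in finitely many internal degrees. The same then holds for $\HH^*(\Lambda)$, so $A\coh=0$.

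Let $t(a,b)=q^{ab}$, where $q$ is not a root of unity. For $a\ne0$ the automorphism $\lambda\mapsto t(a,|\lambda|)\lambda$ is not inner, since it scales the parallel arrows $x_0$ and $y_0$ differently. By Theorem~\ref{thm.tensor}, the algebra $\Lambda\otimes^t\Lambda$ nevertheless satisfies \Fg, whereas $\Lambda\otimes^tk[z]/(z^2)$, with $|z|=1$, does not.
\end{example}

\begin{remark}
Let $\Lambda$ be a quantum complete intersection acting on itself, and let $\Gamma\subseteq\End_k(\Lambda)$ be its transpose in the monomial basis. For monomials $v,w$, the operator $vw^{\rm T}$ maps $w$ to $v$ and kills all other monomials of at most the same length. Hence multiplication $\Lambda\otimes\Gamma\to\End_k(\Lambda)$ is bijective. So for general twisting maps the product may satisfy \Fg{} while a factor does not.
\end{remark}

\section{Arbitrary twists}

In this section $G$ is torsion free, which is no restriction by Remark~\ref{rem.torsion}, and $\Delta$ is a $G$-graded algebra satisfying \Fg. Until Theorem~\ref{thm.twist} we assume that $k=\bar k$. The criterion will be phrased in terms of the following modules.

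\begin{definition}
An indecomposable graded module $M$ is \emph{periodic}, with \emph{period degree} $a\in G$, if $\Omega^nM\cong M\ds{a}$ for some $n\ge1$. A \emph{cycle of degree $b$} at $M$ consists of periodic modules $M=M_0,M_1,\dots,M_r=M$ and elements $b_1,\dots,b_r\in G$ with sum $b$, such that for each $i$
\[ \Ext^{>0,\,b_i}(M_{i-1},M_i)\ne0\qquad\text{or}\qquad\Ext^{>0,\,-b_i}(M_i,M_{i-1})\ne0. \]
\end{definition}

Any two period degrees of $M$ have a common positive multiple. So whether $\beta(a,b)$ is a root of unity does not depend on the choice of $a$.

Fix $H$ as in Lemma~\ref{lem.field}, with homogeneous generators, and let $H_+$ be the ideal they generate. A \emph{vertex} is an ideal $\fp$ which is maximal among the homogeneous primes different from $H_+$. A finitely generated graded $H$-module which vanishes at every vertex is finite dimensional.

Given a vertex $\fp$, we choose a homogeneous $\zeta\in H_+\setminus\fp$, of degree $(n,a)$ say. Then $H/(\fp,\zeta)$ is finite dimensional, so the domain $H/\fp$ is finite over $k[\zeta]$. Hence every homogeneous $h\notin\fp$ has a positive power whose degree is a multiple of $(n,a)$. Put $\chi=\beta(a,-)$. After replacing $\zeta$ by a power, the group $U=\chi(G)\le k^\times$ is torsion free. As $\chi(a)=1$, we then have
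\begin{equation}\label{eq.chi}
\chi(|h|)=1\quad\text{for all homogeneous }h\in H\setminus\fp.
\end{equation}

Let $\D(\Delta)_\fp$ be the Verdier quotient of $\D(\Delta)$ by the objects annihilated by some homogeneous $h\notin\fp$. This is the usual central localization (cf.\ \cite[Section~3]{Ba}), and its graded morphism spaces are the $\Ext^*(X,Y)_\fp$. We localize $\D(\Delta\env)$ in the same way, letting $h$ act as $h\otimes^{\mathbf L}_\Delta-$.

The first lemma relates vertices to periodic modules.

\begin{lemma}\label{lem.periodic}
\textup{(i)} A periodic module $M$ is nonzero in $\D(\Delta)_\fp$ for exactly one vertex $\fp$, and its endomorphism ring there is local. The ideal $\fp$ acts nilpotently on $M$, and $|\zeta|$ is a period degree of $M$. For every periodic $N$, the space $\Ext^{>0}(M,N)$ embeds in $\Ext^*(M,N)_\fp$.

\textup{(ii)} If a vertex $\fp$ acts nilpotently on $K\in\D(\Delta)$, then in $\D(\Delta)_\fp$ the object $K$ is a finite direct sum of periodic modules with vertex $\fp$.
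\end{lemma}

\begin{proof}
An algebra satisfying \Fg{} is Gorenstein \cite{EHSST}. By \cite{Bu}, the quotient of $\D(\Delta)$ by the perfect complexes is therefore the stable category of graded maximal Cohen--Macaulay modules. Its morphism spaces are the Tate cohomology groups, which agree with $\Ext$ in positive degrees. Periodic modules are maximal Cohen--Macaulay, being arbitrarily high syzygies.

(i) The syzygies of $M$ are indecomposable of bounded dimension. By the Harada--Sai lemma, a homogeneous element of $H$ acts on $M$ in the stable category either invertibly or nilpotently. Those of the second kind span a prime $\fp$, which is the radical of the annihilator of $\Ext^*(M,M)$. The spaces $\Ext^m(M,M)$ have bounded dimension, and infinitely many are nonzero. So $H/\fp$ has dimension one, and $\fp$ is a vertex. The homogeneous elements outside $\fp$ act invertibly on the Tate cohomology of $(M,N)$, which therefore equals $\Ext^*(M,N)_\fp$. All the claims follow.

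(ii) The module $\Ext^*(K\kos\zeta,S)$ is annihilated by a power of $(\fp,\zeta)$, so it is finite dimensional and $K\kos\zeta$ is perfect. Thus $\zeta$ acts invertibly on $K$ in the stable category, and induces $\Omega^nM\cong M\ds{a}$ for each indecomposable summand $M$ there. It remains to note that perfect complexes vanish in $\D(\Delta)_\fp$.
\end{proof}

To produce $\sigma$-classes we treat all powers of $\varphi_a$ at once.

\begin{defconst}\label{const.split}
Let $kU$ be the group algebra of $U$, with basis elements $[w]$ and augmentation ideal $I$. For a graded bimodule $Y$, let $\widetilde Y=Y\otimes kU$ be graded by the first factor, with the action
\[ x(y\otimes f)x'=xyx'\otimes[\chi(|x|)]f. \]
The augmentation gives a natural exact sequence $0\to I\widetilde Y\to\widetilde Y\xrightarrow{\varepsilon}Y\to0$. For $Y\in\D(\Delta\env)$ we obtain a natural class $o_Y\in\Ext^{1,0}(Y,I\widetilde Y)$. We call $Y$ \emph{split} if $o_Y$ vanishes at $\fp$.
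\end{defconst}

By naturality, this property is invariant under shifts and under isomorphism in $\D(\Delta\env)_\fp$. It can also be tested on Koszul objects.

\begin{lemma}\label{lem.descent}
Let $Y$ lie in the triangulated subcategory generated by the shifts of the bimodule $\Delta$, and let $x\in\fp$ be homogeneous. If $Y\kos x^N$ is split for all $N\ge1$, then $Y$ is split.
\end{lemma}

\begin{proof}
A simple graded bimodule has the form $B=S'\otimes T$, with $S'$ a simple left module and $T$ a simple right module. The map $s\otimes t\otimes f\mapsto s\otimes t\otimes[\chi(|s|)]^{-1}f$ identifies $I\widetilde B$ with the untwisted bimodule $B\otimes I$. So $\Ext^*(Y,I\widetilde B)=\Ext^*(Y,B)\otimes I$, which by Lemma~\ref{lem.field} is finitely generated over the Noetherian ring $H\otimes kU$. As $Y$ is built from finitely many simple bimodules, $V=\Ext^*(Y,I\widetilde Y)$ is finitely generated as well.

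For $f\in I$, multiplication by $f$ on $I\widetilde Y$ extends to a map $\widetilde Y\to I\widetilde Y$. Hence $Io_Y=0$, and the submodule of $V_\fp$ generated by $o_Y$ is $H_\fp o_Y$.

The triangle defining $Y\kos x^N$ contains a map $Y'\to Y$, with $Y'$ a shift of $Y\kos x^N$. Its composite with $o_Y$ factors through $o_{Y'}$, and so vanishes at $\fp$. Therefore $o_Y\in x^NV_\fp$ for all $N$. By the Artin--Rees lemma, $o_Y=xh\,o_Y$ for some $h\in H_\fp$, and we may take $xh$ homogeneous of degree zero. Then $1-xh$ is a unit, so $o_Y$ vanishes at $\fp$.
\end{proof}

The next lemma passes from modules to bimodules.

\begin{lemma}\label{lem.split}
Suppose that $\chi(b)=1$ for every cycle of degree $b$ at a periodic module with vertex $\fp$. Then $\Delta$ is split.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be homogeneous generators of $\fp$. By Lemma~\ref{lem.descent}, applied $r$ times, it suffices to show that each $Y=\Delta\kos(x_1^{N_1},\dots,x_r^{N_r})$ is split. A composition series of the bimodule $\Delta$ shows that $Y$ is built from finitely many objects $(Y\otimes^{\mathbf L}_\Delta S')\otimes T$, with $S'$ and $T$ simple. By Lemma~\ref{lem.periodic}(ii), there are thus periodic modules $M_1,\dots,M_s$ with vertex $\fp$ such that $Y$ lies in the triangulated subcategory of $\D(\Delta\env)_\fp$ generated by the shifts of the $M_i\otimes T$. By the hypothesis and \eqref{eq.chi}, we can choose $w_1,\dots,w_s\in U$ such that
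\begin{equation}\label{eq.weights}
\Ext^{*,b}(M_i,M_j)_\fp\ne0\quad\Longrightarrow\quad w_j=\chi(b)w_i.
\end{equation}

Call a graded bimodule \emph{weighted} if it carries an additional grading by $U$, such that left multiplication by $x$ multiplies weights by $\chi(|x|)$ and right multiplication preserves them. These are the graded modules for a $(G\times U)$-grading of $\Delta\env$. Hence the cohomology between two weighted complexes is graded by $U$, and its part of weight $1$ is the cohomology in the weighted derived category. By \eqref{eq.chi} the homogeneous elements outside $\fp$ preserve weights, so this category can be localized at $\fp$ too.

Give $m\otimes t\in M_i\otimes T$ the weight $w_i\chi(|m|)$, and let shifts preserve weights. By \eqref{eq.weights}, the space
\[ \Ext^*(M_i\otimes T,M_j\otimes T')_\fp=\Ext^*(M_i,M_j)_\fp\otimes\Ext^*(T,T') \]
is concentrated in weight $1$. So after localization, the functor forgetting weights is fully faithful on the triangulated subcategory generated by the shifts of the $M_i\otimes T$. Its essential image is then triangulated, and contains $Y$. Finally, every complex of weighted bimodules is split, since sending $y$ of weight $w$ to $y\otimes[w]$ gives a section of $\varepsilon$.
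\end{proof}

We come to the characterization of \Fg{} for arbitrary twists.

\begin{theorem}\label{thm.twist}
Let $k$ be any field, let $\Delta$ be an algebra satisfying \Fg{} and graded by a torsion free group, and let $\sigma$ be a bicharacter. The following are equivalent.
\begin{enumerate}
\item $\Delta^\sigma$ satisfies \Fg{} with respect to some ring of cohomology operators,
\item $\Delta^\sigma$ satisfies \Fg,
\item $E(\Delta^\sigma)$ is a finitely generated module over its center,
\item $\beta(a,b)$ is a root of unity whenever there is a cycle of degree $b$ at a periodic $(\Delta\otimes\bar k)$-module with period degree $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(1)$\Rightarrow$(3) follow from the definitions.

\smallskip
(4)$\Rightarrow$(2). By Lemma~\ref{lem.field} we may assume that $k=\bar k$. Let $J$ be the ideal of the Noetherian ring $E=E(\Delta)$ generated by all $\sigma$-classes. By Lemma~\ref{lem.twist}, it suffices to prove that $J_\fp=E_\fp$ for every vertex $\fp$.

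Since $U$ is torsion free, (4) and Lemma~\ref{lem.split} show that $\Delta$ is split. So there is a homogeneous $g\in\Ext^*(\Delta,\widetilde\Delta)$ with $\varepsilon g=h\in H\setminus\fp$. Multiplying by an element outside $\fp$, we may assume that $g$ has degree $(Nn,Na)$ with $N\ge1$. For $m\ge N$, the substitution $[w]\mapsto w^m$ defines a bimodule map $\varepsilon_m\colon\widetilde\Delta\to{}_{\varphi_{ma}}\Delta$. Hence $\xi_m=\zeta^{m-N}\varepsilon_mg$ is a $\sigma$-class of degree $(mn,ma)$.

Identify $\widetilde\Delta\otimes_\Delta S$ with the untwisted module $S\otimes kU$, as in the proof of Lemma~\ref{lem.descent}. Then $g$ induces a finite sum $\sum_wg_w\otimes[w]\in E\otimes kU$. The class $h$ acts on $S$ as $\sum_wg_w$, and $\xi_m$ acts as $\zeta^{m-N}\sum_ww^mg_w$. Thus $\sum_ww^mg_w\in J_\fp$ for all $m\ge N$. The $w$ are distinct nonzero scalars, so Vandermonde's determinant shows that every $g_w$ lies in $J_\fp$. Therefore $J_\fp$ contains the unit $h$.

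\smallskip
(3)$\Rightarrow$(4). We work over $\bar k$, and put $W=S\otimes\bar k$ and $F=\Ext^*(W,W)=E(\Delta)\otimes\bar k$. Let $M_0,\dots,M_r$ and $b_1,\dots,b_r$ form a cycle of degree $b$. By Lemma~\ref{lem.periodic}, the $M_i$ have a common vertex $\fp$, and $a=|\zeta|$ is a period degree of each. We may assume that $a\ne0$. We shall prove that $\chi(b)=1$, after replacing $\zeta$ by a power.

\emph{Step 1: each $M=M_i$ lies in the thick subcategory generated by the shifts of $W$.} This is clear for perfect $k$. In general $M$ is defined over a finite extension $L/k$. For a graded $(\Delta\otimes L)$-module $N$, the map $L\otimes_kN\to N$ is onto, and its kernel lives in the same degrees as $N$. Iterating and extending scalars, we obtain exact sequences
\[ 0\to N_j\to Q_{j-1}\to\dots\to Q_0\to M\to0, \]
where the $Q_l$ lie in the thick subcategory in question and $N_j$ lives in the degrees of $M$. Since $a\ne0$, for large $j$ the $j$th term of the minimal resolution of $M$ has no degree in common with $M$. Then $\Ext^{j,0}(M,N_j)=0$, so $M$ is a summand of the complex $Q$ in the derived category.

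\emph{Step 2: there is a unit $u\in F_\fp$ of degree zero with $ufu^{-1}=\chi(|f|)f$ for all homogeneous $f$.} The center of $E(\Delta^\sigma)$ is graded. By Lemma~\ref{lem.twist}(i), a homogeneous central element corresponds to an element $z\in F$ with $zf=\beta(|z|,|f|)fz$ for all homogeneous $f$. By (3), finitely many such $z_l$ of positive cohomological degree generate an ideal of finite codimension in $F$. They therefore generate the unit ideal of $\bar F=F_\fp/\fp F_\fp$.

The $z_l$ are normal, so we may discard those which are nilpotent in $\bar F$ and replace the others by powers. The ring $\bar F$ is finite over $\bar k[\zeta^{\pm1}]$, so each remaining $z_l$ has a power whose degree is a multiple of $(n,a)$. Replacing $\zeta$ by a power too, we may assume that all $z_l$ have degree $(n,a)$. Now the $z_l/\zeta$ are central in the finite dimensional algebra $\bar F^{0,0}$ and generate its unit ideal. Hence a general linear combination $u$ of them is invertible there. By Nakayama's lemma $u$ is invertible in $F_\fp$, and it has the required property.

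\emph{Step 3: the eigenvalues of $u$ decompose the category.} If $x\in H$ is homogeneous and $\chi(|x|)\ne1$, then $x$ vanishes in $F_\fp$, by Step 2 and centrality. From a finite set of homogeneous generators of $\fp$, let $\mathbf x$ consist of those with $\chi(|x|)=1$, and put $K=W\kos\mathbf x$. Then $\Ext^*(K,K)_\fp$ is annihilated by a power of $\fp$, so its homogeneous components are finite dimensional.

By functoriality, $u$ acts by automorphisms on $K$ and on the triangles defining it, in the localized category. The shifts occurring in these triangles lie in $\Ker\chi$. So the long exact sequences and Step 2 show that $\chi(c)$ is the only eigenvalue of conjugation by $u$ on $\Ext^{m,c}(K,K)_\fp$.

Pass to the idempotent completion, which is triangulated by \cite{BS}, and write $K=\bigoplus_\lambda K_\lambda$ with $u-\lambda$ nilpotent on $K_\lambda$. Then
\[ \Ext^{*,c}(K_\lambda,K_\mu)_\fp\ne0\quad\Longrightarrow\quad\mu=\chi(c)\lambda. \]
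Let $\mathcal C_\nu$ be the thick subcategory generated by the $K_\lambda\ds{c}$ with $\lambda\chi(c)^{-1}=\nu$. These subcategories are pairwise orthogonal, and $\mathcal C_\nu\ds{c}=\mathcal C_{\nu\chi(c)^{-1}}$. By Step 1 and Remark~\ref{rem.standard}(iii), each $M_i$ lies in their direct sum. Its endomorphism ring is local, so it lies in a unique $\mathcal C_{\nu_i}$. By Lemma~\ref{lem.periodic}(i), the extensions in the cycle survive at $\fp$, and so $\nu_i=\chi(b_i)\nu_{i-1}$ for all $i$. Since $\nu_r=\nu_0$, we get $\chi(b)=1$.
\end{proof}

\section{Local algebras}

In this section $k$ is any field, and $\Delta$ is a graded algebra with $\Delta/\Rad\Delta=k$ which satisfies \Fg. We assume that $G$ is generated by the degrees occurring in $\Delta$. We fix $H$ as in Lemma~\ref{lem.field}, with homogeneous generators, and a prime $\fq$ minimal over the annihilator of $E=E(\Delta)$. When $G$ is torsion free, $\fq$ is homogeneous.

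The behavior seen in Example~\ref{ex.surface} cannot occur here, because every component of the support variety detects the whole grading.

\begin{proposition}\label{prop.rank}
If $G$ is torsion free, then the internal degrees of the homogeneous elements of $H\setminus\fq$ span $G\otimes_\Z\Q$.
\end{proposition}

\begin{proof}
Suppose that a nonzero homomorphism $\ell\colon G\to\Z$ vanishes on these degrees, and call $\ell(|x|)$ the height of $x$. Changing the sign of $\ell$ if necessary, the largest height $d$ occurring in $\Delta$ is positive. The module $E_\fq$ has a finite filtration by shifts of $(H/\fq)_\fq$, which lives in height zero. So $E_\fq$ has a largest height $e$, and $e\ge0$ since $1\ne0$ in $E_\fq$.

Let $\eta_1,\dots,\eta_r$ be the generators of $H$ of positive height, let $w$ be the sum of their heights, and put $K=k\kos(\eta_1,\dots,\eta_r)$. The homology of $K$ lives in heights at most $w$. By the long exact sequence, passing from $X$ to $X\kos\eta_i$ raises the largest height of $\Ext^*(X,k)_\fq$ by exactly the height of $\eta_i$. Hence $\Ext^*(K,k)$ is nonzero in height $e+w$. Its heights are bounded above, since it is finitely generated and the $\eta_i$ act nilpotently on it. So it has a largest height $m$, and $m\ge w$.

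Let $P_j=\Delta\otimes V_j$ be the terms of a minimal graded free resolution of $K$, and indicate heights by a further subscript. The largest height occurring in the $V_j$ is $m$. Hence the part of $P$ of height $m+d$ is a complex with terms $\Delta_d\otimes V_{j,m}$. Let $j$ be least with $V_{j,m}\ne0$. All elements of $\Delta_d\otimes V_{j,m}$ are cycles. By minimality the boundaries lie in $\Delta_d(\Rad\Delta)_0\otimes V_{j,m}$, which is a proper subspace because the radical is nilpotent. So $K$ has homology in height $m+d>w$, a contradiction.
\end{proof}

From this we construct modules of the kind found by Schulz \cite{Sc}.

\begin{proposition}\label{prop.schulz}
Suppose that $G$ is torsion free and that some value of $\beta$ is not a root of unity. Then $\Delta^\sigma$ has a module $M$ of infinite projective dimension, with bounded Betti numbers, such that $\Ext^m(M,M)=0$ for $m\gg0$.
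\end{proposition}

\begin{proof}
Composing $\beta$ with a suitable homomorphism $k^\times\to\Q$ gives a nonzero alternating form $\omega$ on $G\otimes_\Z\Q$, which we pull back to $(\Z\oplus G)\otimes_\Z\Q$. The degrees of the homogeneous elements of $H\setminus\fq$ generate a polyhedral cone. It is pointed, since the generators of $H$ have positive cohomological degree. By Proposition~\ref{prop.rank}, $\omega$ is nonzero on its span.

Let $C$ be a face of least dimension on whose span $\omega$ is nonzero. On this span, $\lambda\wedge\omega=0$ for each linear form $\lambda$ defining a facet of $C$. These forms span the dual space, which forces $\dim C=2$. Choose homogeneous $\zeta,\eta\in H\setminus\fq$ whose degrees lie on the two edges of $C$. Taking powers, we may assume that these degrees are $(n,a)$ and $(n,b)$. Then $q=\beta(a,b)$ is not a root of unity.

Since $C$ is a face, $\fq$ and the homogeneous elements with degree outside $C$ span an ideal containing no power of $\zeta\eta$. Enlarge it to a homogeneous ideal $\fr$ which is maximal with this property. Then $\fr$ is prime, and all nonzero homogeneous elements of $(H/\fr)[1/\zeta\eta]$ are invertible. The degree zero part of this ring is a field and a finitely generated algebra, hence finite over $k$. For homogeneous $x\notin\fr$, some fraction $x^N/\zeta^i\eta^j$ with $N\ge1$ and $i,j\ge0$ has degree zero, so $x$ is integral over $k[\zeta,\eta]$ modulo $\fr$. Thus $H/\fr$ is finite over the polynomial ring $R=k[\zeta,\eta]$.

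Let $K$ be the Koszul object of $k$ on homogeneous generators of $\fr$. Then $\Ext^*(K,K)$ and $\Ext^*(K,k)$ are finitely generated $(\Z\oplus G)$-graded $R$-modules. The degrees of $\zeta$ and $\eta$ are linearly independent, so both modules have finite filtrations by shifts of $R$, $R/(\zeta)$, $R/(\eta)$ and $k$. Since $E_\fr\ne0$, Nakayama's lemma gives $\Ext^*(K,k)_\fr\ne0$. So the filtration of $\Ext^*(K,k)$ has a free factor.

Now let $Z$ be the cone of $\theta=\zeta^\sigma+\eta^\sigma\colon K^\sigma\to K^\sigma[n]$ in the ungraded derived category of $\Delta^\sigma$. By Lemma~\ref{lem.twist}(i), left and right composition with $\theta$ act on an element $f$ of internal degree $c$ by
\[ Lf=\sigma(c,a)\zeta f+\sigma(c,b)\eta f,\qquad \rho f=\sigma(a,c)\zeta f+\sigma(b,c)\eta f. \]
These operators commute and preserve the filtrations.

We claim that $\rho$ is bijective in large degrees on the kernel and the cokernel of $L$ on $\Ext^*(K,K)$. By the snake lemma and the five lemma, it suffices to check this on the factors. On the non-free factors $L$ is bijective in large degrees. On a free factor, with generator $f_0$ of internal degree $c_0$, the operator $L$ is injective. For each $N\ge0$ its cokernel has a one dimensional component, spanned by any monomial $f=\zeta^i\eta^jf_0$ with $i+j=N$. With $c=|f|$ we have, in the cokernel,
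\[ \rho f=\bigl(\beta(a,c)-\beta(b,c)\bigr)\sigma(c,a)\,\zeta f,\qquad\text{and}\qquad\frac{\beta(a,c)}{\beta(b,c)}=\beta(a-b,c_0)\,q^N. \]
The last scalar equals $1$ for at most one $N$, and the claim follows.

The space $\Ext^*(K^\sigma,Z)$ is an extension of $\Ker L$ by $\Coker L$. Hence $\rho$ is bijective on it in large degrees, and $\Ext^m(Z,Z)=0$ for $m\gg0$. On $\Ext^*(K,k)$, the filtration shows that the kernel and cokernel of $\rho$ have bounded dimension in each degree. The cokernel is infinite dimensional, because the free factor makes the dimensions of the $\Ext^m(K,k)$ unbounded. Therefore $Z$ has an infinite minimal resolution with bounded Betti numbers.

Let $M$ be a high syzygy of $Z$, so that a shift of $M$ differs from $Z$ by a perfect complex. The space $\Ext^*_{\Delta^\sigma}(k,\Delta^\sigma)\cong\Ext^*_\Delta(k,\Delta)$ is finite dimensional, being finitely generated over $H$ and annihilated by $H_+$. Hence $\Ext^m(M,M)\cong\Ext^m(Z,Z)=0$ for $m\gg0$.
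\end{proof}

We can now extend \cite[Theorem~5.5]{BO}, which is the equivalence of the first three conditions below for $\Delta=k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$.

\begin{theorem}\label{thm.local}
Let $\Delta$ satisfy \Fg{} and $\Delta/\Rad\Delta=k$, and let its degrees generate the grading group $G$. For a bicharacter $\sigma$ on $G$, the following are equivalent.
\begin{enumerate}
\item $\Delta^\sigma$ satisfies \Fg{} with respect to some ring of cohomology operators,
\item $\Delta^\sigma$ satisfies \Fg,
\item all commutator parameters $\beta(a,b)$ are roots of unity,
\item every $\Delta^\sigma$-module $M$ with $\Ext^m(M,M)=0$ for $m\gg0$ is projective,
\item every $\Delta^\sigma$-module with bounded Betti numbers has an eventually periodic minimal resolution.
\end{enumerate}
\end{theorem}

\begin{proof}
Factor out the $p$-torsion of $G$ if $\operatorname{char}k=p$. As in the proof of Lemma~\ref{lem.finite}, the radical of $\Delta\otimes\bar k$ is then graded, and it equals $\Rad\Delta\otimes\bar k$. So every twist of $\Delta$ is local with residue field $k$. By Remark~\ref{rem.torsion} we may thus assume that $G$ is torsion free.

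The implication (3)$\Rightarrow$(2) is Lemma~\ref{lem.finite}, and (2)$\Rightarrow$(1) is clear. Each of (4) and (5) implies (3), by Proposition~\ref{prop.schulz}. Indeed, the syzygies of the module found there also have eventually vanishing self-extensions, by the last paragraph of the proof, and so none of them is periodic.

The remaining implications are standard (cf.\ \cite{Ei}, \cite{EHSST}). Assume (1). If $\Ext^*(M,M)$ is finite dimensional, then so is $\Ext^*(M,k)$. Hence $M$ has finite projective dimension, and is projective since $\Delta^\sigma$ is local. If $M$ has bounded Betti numbers, then prime avoidance gives an operator of positive degree which is injective on $\Ext^*(M,k)$ in large degrees. By boundedness it is bijective in large degrees. The corresponding chain map of the minimal resolution is then an isomorphism in large degrees, which proves (5).
\end{proof}

For twisted tensor products of local algebras, the criterion takes the following form.

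\begin{corollary}
Let $\Lambda_1,\dots,\Lambda_n$ be graded algebras with $\Lambda_i/\Rad\Lambda_i=k$. Their twisted tensor product satisfies \Fg{} if and only if every $\Lambda_i$ does, and $t_{ij}(|x|,|y|)$ is a root of unity for all $i<j$ and all nonzero homogeneous $x\in\Lambda_i$ and $y\in\Lambda_j$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.tensor}, either condition implies that the $\Lambda_i$ satisfy \Fg, and then so does their ordinary tensor product. Apply Theorem~\ref{thm.local} to the latter.
\end{proof}

\begin{remark}
By Example~\ref{ex.surface}, the implication (2)$\Rightarrow$(3) of Theorem~\ref{thm.local} fails for symmetric algebras which are not local. We do not know whether condition (5) implies \Fg{} in the generality of Theorem~\ref{thm.twist}.
\end{remark}

\end{document}
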